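\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\fp{\mathbb{F}_p}
\def\zp{\mathbb{Z}_{(p)}}
\def\U{\mathcal{U}}
\def\K{\mathcal{K}}
\def\one{\mathbf{1}}
\def\Hom{\operatorname{Hom}}
\def\rank{\operatorname{rank}}
\def\tZ{\widetilde Z}

\begin{document}

\title{Essential satellites and rationally slice links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cha and Kim showed that, from the second stage on, further Bing doubling does not affect whether an iterated Bing double is rationally slice. We extend this to all essential satellite operations. A link pattern is essential if it takes the unknot to a rationally slice link and its axis survives in a nilpotent quotient of the group of that link. If each component of a link $L$ is reversible or has finite rational concordance order, then an essential satellite of $L$ is rationally slice if and only if $L$ is. For an arbitrary knot, we show that a slice essential satellite forces algebraic sliceness when a leading Milnor invariant of the pattern is odd, and that all essential patterns with a genus one axis have the same rational kernel as Bing doubling. The proofs glue together $p$--covers of slice disk exteriors, following a linear code.
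\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is an oriented link $P$ in $S^1\times D^2$. Identifying the solid torus with a zero-framed tubular neighborhood of a knot $K\subset S^3$ produces the \emph{satellite} $P(K)$. For the unknot $U$, the circle $\eta=\{*\}\times\partial D^2$ in the complement of $P(U)$ is the \emph{axis} of~$P$. The basic example is the two-component pattern which forms the Borromean rings with its axis. Its satellite is the Bing double $BD(K)$, and applying it $n$ times to all components gives the iterated Bing double $BD_n(K)$.

When $K$ and $P(U)$ are slice, so is $P(K)$. We study the converse, allowing disks in homology balls. For a prime $p$, a link in $S^3$ is \emph{$\zp$--slice} if its components bound disjoint locally flat disks in a $\zp$--homology 4--ball. It is \emph{rationally slice} if they do so in a rational homology ball, and then it is $\zp$--slice for all but finitely many~$p$.

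For a connected pattern of nonzero winding number, the rational converse follows from work of Cochran, Franklin, Hedden and Horn \cite[Theorem~2.1]{CFHH}; see also \cite{CDR}. In winding number zero it can fail, since untwisted Whitehead doubles are topologically slice~\cite{FQ}. A pattern with several components can have all winding numbers zero and still remember the companion, and Bing doubling has been the test case. Signature and other obstructions to slicing Bing doubles were found by Harvey~\cite{Harvey}, Teichner, Cimasoni~\cite{Cimasoni}, Cha~\cite{Cha}, and Cochran, Harvey and Leidy~\cite{CHL08}. Cha, Livingston and Ruberman proved that $K$ is algebraically slice if $BD(K)$ is slice~\cite{CLR}.

Cha and Kim \cite{CK} obtained a geometric converse: for $n>1$, if $BD_{n+1}(K)$ is $\zp$--slice then so is $BD_n(K)$. They deduced that $K$ is algebraically slice if some $BD_n(K)$ is slice. Van Cott \cite{VanCott} gave a simpler argument which includes $n=1$, and observed that it applies to certain other two-component patterns. These arguments find one link inside an explicit diagram of a branched cover of another, so they depend on the shape of the pattern.

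In this paper we replace the shape of the pattern by a condition on the homotopy class of its axis. Write $\gamma_1G=G$ and $\gamma_{j+1}G=[G,\gamma_jG]$.

\begin{definition}
  Let $G=\pi_1(S^3-P(U))$. The pattern $P$ is \emph{essential} if $P(U)$ is rationally slice and $\eta\notin\bigcap_j\gamma_jG$. Its \emph{weight} is the largest $k$ with $\eta\in\gamma_kG$. Its \emph{content} $c(P)$ is the largest integer dividing the class of $\eta$ in $\gamma_kG/\gamma_{k+1}G$, which is free abelian by Lemma~\ref{lem:slice}.
\end{definition}

If $P(U)$ is a trivial link, then $P$ is essential exactly when its axis is not null-homotopic in the complement of $P(U)$. In weight one, the content is the greatest common divisor of the winding numbers. In general it is the greatest common divisor of the first nonvanishing Milnor invariants of $\eta\cup P(U)$ in which $\eta$ occurs once. The pattern $BD_n$ has weight $2^n$ and content one.

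Let $K^r$ be the reverse of $K$ and $-K$ its concordance inverse. We call $K$ \emph{virtually reversible} if $n(K\#{-K^r})$ is rationally slice for some $n\ge1$. This class contains the reversible knots and the knots of finite rational concordance order, and is closed under connected sum.

\begin{theorem}\label{thm:main}
  Let $L$ be a link with virtually reversible components, and let $L^*$ be obtained by applying an essential pattern to each component. Then $L^*$ is rationally slice if and only if $L$ is rationally slice.
\end{theorem}

The patterns may differ from component to component. The theorem of Cha and Kim is the case where $L=BD_n(K)$, whose components are unknotted for $n\ge1$, and every pattern is the Bing pattern. Neither condition in the definition of an essential pattern can be omitted, as the unknot and the Whitehead pattern show.

Theorem~\ref{thm:main} follows from two more precise statements. The first holds at every prime and assumes no symmetry. It says that the only information an essential satellite can lose is in the knot type of the component.

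\begin{theorem}\label{thm:link}
  Let $P$ be an essential pattern with $P(U)$ $\zp$--slice. A link $K\cup L'$ is $\zp$--slice if and only if both $K$ and $P(K)\cup L'$ are $\zp$--slice.
\end{theorem}

\begin{theorem}\label{thm:knot}
  Let $P$ be an essential pattern. Suppose that $P(U)$ and $n(K\#{-K^r})$ are $\zp$--slice, and that $p\nmid 2n\,c(P)$. Then $P(K)$ is $\zp$--slice if and only if $K$ is.
\end{theorem}

The next two results hold for all knots. The first extends the algebraic theorems of \cite{CLR,CK} from iterated Bing doubles to all essential patterns of odd content.

\begin{theorem}\label{thm:alg}
  Let $P$ be an essential pattern with $p\nmid c(P)$, and suppose that $P(U)$ and $P(K)$ are $\zp$--slice. Then the cable $K_{h,1}$ is algebraically slice for some $h$ prime to~$p$. If $p=2$, then $K$ is algebraically slice.
\end{theorem}

\begin{theorem}\label{thm:genus}
  Let $P$ be an essential pattern with $p\nmid c(P)$ and $P(U)$ $\zp$--slice. Suppose the axis bounds a genus one surface in $S^3-P(U)$. Then for every knot $K$, the link $P(K)$ is $\zp$--slice if and only if $BD(K)$ is.
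\end{theorem}

All of these results hold, with the same proofs, in the smooth category.

One would like Theorem~\ref{thm:main} with no hypothesis on the components. We do not prove this. By Theorem~\ref{thm:link} it is a question about knots, and it includes the question whether every knot with rationally slice Bing double is rationally slice, which we leave open. The hypothesis is a real restriction, since a knot need not be rationally concordant to its reverse~\cite{Kim}. Our method also does not produce disks in integral homology balls.

The proofs begin with a cobordism between the zero surgeries on a link and on its satellite, used in \cite{CHL09,CFHH}. As in \cite{Cha}, we pass to a cover with a $p$--group of deck transformations. This gives a 4--manifold bounded by many copies of the zero surgery on the companion. The linear relations among the lifts of the axis form a code, which controls the second homology of any manifold glued from such pieces. We choose the cover and the gluing so that this homology vanishes.

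In Section~\ref{sec:patterns} we find the covers, and in Section~\ref{sec:blocks} we set up the gluing. Theorems~\ref{thm:main}, \ref{thm:link} and~\ref{thm:knot} are proved in Section~\ref{sec:construction}. Sections~\ref{sec:alg} and~\ref{sec:genus} contain the proofs of Theorems~\ref{thm:alg} and~\ref{thm:genus}.

\section{Essential patterns and $p$--covers}\label{sec:patterns}

Fix a prime $p$. Unless other coefficients are shown, homology, cohomology and Betti numbers are taken over~$\fp$. Manifolds are compact and oriented. In the topological category we use the existence of normal bundles \cite[Section~9.3]{FQ}. A \emph{$p$--cover} is a regular cover whose deck group is a finite $p$--group. We write $M_L$ for the zero surgery on a link~$L$.

We need two standard facts. Suppose $(X,Y)$ is a pair of connected spaces with $H_i(X,Y)=0$ for $i\le2$.
\begin{enumerate}
\item[(S1)] Every homomorphism from $\pi_1(Y)$ to a finite $p$--group extends uniquely to $\pi_1(X)$. This is the mod $p$ form of Stallings' theorem~\cite{Stallings}.
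\item[(S2)] In any $p$--cover, $H_i(\widetilde X,\widetilde Y)=0$ for $i\le2$. This holds because the group algebra of a finite $p$--group over $\fp$ has a filtration whose quotients are trivial modules.
\end{enumerate}

Let $J$ be a $\zp$--slice link with group $G$, and let $W$ be the exterior of its slice disks. The linking numbers of $J$ vanish and $\partial W=M_J$. By duality, the meridians form a basis of $H_1(W)$ and $H_i(W)=0$ for $i\ge2$. Let $F$ be the free group on based meridians~$x_i$, one for each component.

\begin{lemma}\label{lem:slice}\mbox{}
  \begin{enumerate}
  \item For each finite $p$--group $Q$, the restriction maps
    \[
    \Hom(\pi_1(W),Q)\to\Hom(G,Q)\to\Hom(F,Q)
    \]
    are bijections.
  \item For all $j$, the map $F/\gamma_jF\to G/\gamma_jG$ is an isomorphism, and the longitudes of $J$ lie in $\gamma_jG$.
  \item $H_2(\widetilde W)=0$ for every $p$--cover $\widetilde W$ of $W$.
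  \end{enumerate}
\end{lemma}

\begin{proof}
  The wedge of the meridians maps to $W$ by a homology equivalence. So (S2) gives (3), and (S1) shows that the composite in (1) is a bijection. The meridians generate each nilpotent quotient of $G$, so the second map in (1) is injective and the map in (2) is onto. This proves~(1). The group $F/\gamma_jF$ is residually a finite $p$--group, so (1) shows that the map in (2) is injective. Finally the longitudes are trivial in $\pi_1(W)$. Hence they die in all finite $p$--quotients of $G$, and so in $G/\gamma_jG$.
\end{proof}

Now let $P$ be an essential pattern with $P(U)$ $\zp$--slice. From here on $G$ and $W_0$ denote the group and a slice disk exterior of $P(U)$. Consider a surjection of $\pi_1(W_0)$ onto a finite $p$--group $\Gamma$ which kills~$\eta$. In the corresponding cover $\widetilde W_0$, the axis has lifts $\eta_g$, $g\in\Gamma$. Put
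\[
N=|\Gamma|,\qquad \rho=\dim\operatorname{span}\{\eta_g\}\subset H_1(\widetilde W_0).
\]

\begin{proposition}\label{prop:rank}\mbox{}
  \begin{enumerate}
  \item There is such a quotient $\Gamma$ with $\rho>0$.
  \item If $p\nmid c(P)$, then for every $\epsilon>0$ there is one with $\rho\ge(1-\epsilon)N$.
  \end{enumerate}
\end{proposition}

The estimate behind (2) is of the kind known for modules over Iwasawa algebras~\cite{Harris}. We give a direct proof.

\begin{proof}
  (1) By Lemma~\ref{lem:slice}, $\eta$ survives in some finite $p$--quotient $Q$ of $\pi_1(W_0)$. Take $Q$ of least order, and let $\Gamma$ be its quotient by a central subgroup of order~$p$. Then $\eta$ dies in $\Gamma$, and the resulting homomorphism $\pi_1(\widetilde W_0)\to\Z/p$ is nonzero on~$\eta$.

  (2) Let $k$ be the weight, and choose $w\in\gamma_kF$ representing $\eta$ modulo $\gamma_{k+1}G$. The Magnus expansion $x_i\mapsto1+X_i$ embeds $\gamma_kF/\gamma_{k+1}F$ as a direct summand of the group of homogeneous polynomials of degree~$k$. So some monomial $X_{i_1}\cdots X_{i_k}$ has a coefficient $\theta$ in $w$ which is prime to~$p$.

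  For a power $q$ of $p$, let $\U_q$ be the group of upper unitriangular $k\times k$ matrices over $\Z/q$. Let $E_{ij}$ denote the matrix units. By Lemma~\ref{lem:slice}~(1) there is a unique homomorphism
  \[
  (\delta_q,\phi_q)\colon\pi_1(W_0)\to\fp[\U_q]\rtimes\U_q
  \]
  such that
  \[
  \phi_q(x_i)=1+\sum_{j<k,\ i_j=i}E_{j,j+1},\qquad
  \delta_q(x_i)=\begin{cases}1&\text{if }i=i_k,\\0&\text{otherwise.}\end{cases}
  \]
  Since $\gamma_k\U_q$ is trivial, $\phi_q(\eta)=1$. Put $d_q=\delta_q(\eta)$. By uniqueness, the $d_q$ are compatible with the reductions $\U_{q'}\to\U_q$.

  We check that $d_q\ne0$. Acting on the last basis vector gives a module map $\fp[\U_q]\to\fp^k$. It induces a homomorphism to $\fp^k\rtimes\U_p$, which is the unitriangular group of size $k+1$ over~$\fp$. There $x_i$ maps to $1+\sum_{j\le k,\ i_j=i}E_{j,j+1}$. Hence $\eta$ maps to $1+\theta E_{1,k+1}\ne1$, as required.

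  Let $\Gamma$ be the image of $\phi_q$. The values of $\delta_q$ lie in $\fp[\Gamma]$. On the kernel of $\phi_q$, the map $\delta_q$ is a homomorphism, and it sends $x\eta x^{-1}$ to $\phi_q(x)d_q$. Since $\fp[\U_q]$ is free over $\fp[\Gamma]$, we obtain
  \[
  \frac\rho N\ge\frac{\dim\fp[\Gamma]d_q}{|\Gamma|}=\frac{\dim\fp[\U_q]d_q}{|\U_q|}.
  \]

  It remains to show that the right side tends to~$1$. List the matrices $1+E_{ij}$, $i<j$, as $y_1,\dots,y_s$, in order of nondecreasing $j-i$. Each has order $q$ and is central modulo the later ones, and $|\U_q|=q^s$. For $a\in\N^s$ put
  \[
  z^a=(y_1-1)^{a_1}\cdots(y_s-1)^{a_s}.
  \]
  This vanishes if some $a_j\ge q$, and the remaining $z^a$ form a basis of $\fp[\U_q]$. Order $\N^s$ lexicographically, reading from the last coordinate. Then
  \begin{equation}\label{eq:lead}
    z^az^b\in z^{a+b}+\operatorname{span}\{z^e: e>a+b\}.
  \end{equation}
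  This follows by induction on $s$, since $y_s-1$ is central and the quotient by it is the group algebra of $\U_q/\langle y_s\rangle$.

  The reductions preserve the symbols $z^a$, so all the $d_q$ are truncations of one nonzero formal series in these symbols. Let $b$ be the least exponent occurring in that series, and take $q>\max b_j$. By \eqref{eq:lead}, if $a_j<q-b_j$ for all $j$, then the lowest term of $z^ad_q$ is a nonzero multiple of $z^{a+b}$. These elements are therefore independent. So $\dim\fp[\U_q]d_q\ge\prod_j(q-b_j)$, which is asymptotic to~$q^s$.
\end{proof}

\section{Blocks}\label{sec:blocks}

\begin{definition}
  A \emph{block} is a 4--manifold $Z$ for which $H_2(\partial Z)\to H_2(Z)$ is onto. Equivalently, $H^2(Z)\to H^2(\partial Z)$ is injective. The image of the latter map is the \emph{code} of~$Z$.
\end{definition}

The code does not depend on the orientation of $Z$. It is Poincar\'e dual to the kernel of $H_1(\partial Z)\to H_1(Z)$.

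Let $L$ be a link with vanishing linking numbers. Each component $J$ has a Seifert surface missing the others, which caps off to a closed oriented surface $\Sigma_J\subset M_L$. These surfaces form the basis of $H_2(M_L)$ dual to the meridians. We record a class in $H^2(M_L)$ by its values on them. We will use three blocks.

\begin{enumerate}
\item[(B1)] The trace $X(L)$, obtained by attaching zero-framed 2--handles to $B^4$ along $L$, is a block. Its code is all of $H^2(M_L)$.

\item[(B2)] Suppose $L=K\cup L'$ and $K$ is $\zp$--slice. Attach zero-framed 2--handles along $L'\subset M_K$ to a slice disk exterior for $K$, and call the result~$D$. Then $\partial D=M_L$, and $H_2(D)$ has as a basis the $\Sigma_J$ with $J\subset L'$. So $D$ is a block. The kernel of $H_1(M_L)\to H_1(D)$ is spanned by the meridians of $L'$, so the code consists of the classes vanishing on~$\Sigma_K$.

\item[(B3)] Suppose $J=n(K\#{-K^r})$ is $\zp$--slice. The knot $-K^r$ is $K$ with the orientation of $S^3$ reversed. Its zero surgery is thus $-M_K$, with the \emph{same} oriented surface~$\Sigma_K$. There is a standard cobordism to $M_J$ from the union of $n$ copies of $M_K$ and $n$ copies of $-M_K$, made by joining the pieces with 1--handles and identifying their meridians with 2--handles. The $2n$ copies of $\Sigma_K$ form a basis of its second homology, and their sum is $\Sigma_J$. Attach a slice disk exterior along $M_J$, and call the result~$Y$. By Mayer--Vietoris, this divides $H_2$ by $\Sigma_J$. So $Y$ is a block with code $\{a\in\fp^{2n}:\sum a_i=0\}$.
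\end{enumerate}

\begin{lemma}\label{lem:glue}
  Let $X$ be a closed connected 4--manifold, cut into blocks by a closed 3--manifold~$M$. Let $S\subset H^2(M)$ consist of the classes whose restriction to the boundary of each block lies in its code. Then $b_2(X)=2\dim S$. If $S=0$ and one of the blocks is $\pm X(L)$, then $L$ is $\zp$--slice.
\end{lemma}

\begin{proof}
  Let $Z$ be the disjoint union of the blocks, and $i_\pm\colon M\to Z$ the two inclusions. There is an exact sequence
  \[
  H^1(Z)\xrightarrow{\alpha}H^1(M)\to H^2(X)\to H^2(Z)\xrightarrow{\beta}H^2(M),
  \]
  where $\alpha$ and $\beta$ are $i_+^*-i_-^*$. Since $H^2(Z)$ injects into $H^2(\partial Z)$, the kernel of $\beta$ is isomorphic to~$S$. The cokernel of $\alpha$ is dual to the kernel of
  \begin{equation}\label{eq:diff}
    (i_+)_*-(i_-)_*\colon H_1(M)\to H_1(Z).
  \end{equation}
  As $\partial Z=M\sqcup-M$, this kernel is Poincar\'e dual to $S$. Hence $b_2(X)=2\dim S$.

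  Surgery on a circle which is nonzero in $H_1(X)$ lowers $b_1$ by one and raises the Euler characteristic by two. It therefore preserves $b_2$. Since $X(L)$ is simply connected with connected boundary, every class in $H_1(X)$ is represented by a circle missing it. So if $S=0$, we can embed $X(L)$ in a $\zp$--homology 4--sphere. The cores of the 2--handles are slice disks for $L$ in the complement of the 0--handle.
\end{proof}

\begin{corollary}\label{cor:bound}
  If $L$ has vanishing linking numbers and $M_L$ bounds a connected 4--manifold $W$ with $H_2(W)=0$, then $L$ is $\zp$--slice.
\end{corollary}

\begin{proof}
  The manifold $W$ is a block with zero code. Glue it to $-X(L)$.
\end{proof}

\section{Covering construction relating a link and its satellite}\label{sec:construction}

Let $L=K\cup L'$, where $L'$ may be empty, and write $P(L)=P(K)\cup L'$. Assume that $P$ is essential and $P(U)$ is $\zp$--slice.

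If $L$ is $\zp$--slice, then so is $P(L)$. Indeed, a tubular neighborhood of the slice disk for $K$ is a 4--ball whose boundary contains $P(K)$ as a copy of $P(U)$. Replace this ball by a $\zp$--homology ball in which $P(U)$ is slice. This proves the easy implications in Theorems~\ref{thm:main}, \ref{thm:link} and~\ref{thm:knot}.

For the rest of the section, assume that $P(L)$ is $\zp$--slice, with slice disk exterior~$W$.

\begin{lemma}
  The linking numbers of $L$ vanish.
\end{lemma}

\begin{proof}
  This is clear for the sublink $L'$ of $P(L)$. Let $\ell$ be the linking number of $K$ with a component $J$ of $L'$. Forgetting $L'$ and abelianizing the group of $K$ gives a homomorphism $\pi_1(S^3-P(L))\to G$. It sends the longitude of $J$ to a conjugate of~$\eta^\ell$. By Lemma~\ref{lem:slice}~(2) applied to $P(L)$, we have $\eta^\ell\in\gamma_jG$ for all~$j$. The groups $G/\gamma_jG$ are torsion-free and $P$ is essential, so $\ell=0$.
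\end{proof}

Glue $W_0$ to $M_L\times[0,1]$ by identifying a tubular neighborhood of $\eta\subset\partial W_0$ with the surgery solid torus of $K$ in $M_L\times1$. Do this so that the zero-framed longitude of $\eta$ goes to the meridian $\mu$ of~$K$. The result $R$ is a cobordism between $M_L$ and $M_{P(L)}$, as in \cite{CHL09,CFHH}. Let
\[
Z=R\cup_{M_{P(L)}}W,
\]
oriented so that $\partial Z=M_L$.

\begin{proposition}\label{prop:cover}
  Let $\Gamma$, $N$, $\rho$ and $\eta_g$ be as in Section~\ref{sec:patterns}. Then $Z$ has a connected $\Gamma$--cover $\tZ$ whose boundary consists of $N$ copies of $M_L$, indexed by~$\Gamma$. It is a block. Its code consists of the classes which vanish on all copies of $\Sigma_J$ for $J\subset L'$, and whose values $a_g$ on the copies of $\Sigma_K$ form a vector in
  \[
  C=\Bigl\{a\in\fp^\Gamma:\sum_g a_g\eta_g=0\text{ in }H_1(\widetilde W_0)\Bigr\}.
  \]
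\end{proposition}

\begin{proof}
  Up to homotopy, $R$ is the union of $W_0$ and $M_L$ along $\eta=\mu$. Since $\eta$ dies in $\Gamma$, the map $\pi_1(W_0)\to\Gamma$ extends to $\pi_1(R)$, trivially on $\pi_1(M_L)$. For $i\le2$ we have
  \[
  H_i(Z,R)\cong H_i(W,\partial W)\cong H^{4-i}(W)=0.
  \]
  By (S1) the map extends to $\pi_1(Z)$, which defines $\tZ$. By (S2), the inclusion $\widetilde R\to\tZ$ induces an isomorphism on $H_1$ and a surjection on $H_2$.

  Up to homotopy, $\widetilde R$ is $\widetilde W_0$ with a copy of $M_L$ attached along each $\eta_g$. We have $H_2(\widetilde W_0)=0$ by Lemma~\ref{lem:slice}~(3), and the meridians of $L$ form a basis of $H_1(M_L)$. By Mayer--Vietoris, $H_2(\widetilde R)$ is generated by the copies of $H_2(M_L)$, so $\tZ$ is a block. The same sequence shows that $H_1(\widetilde R)$ is the direct sum of $H_1(\widetilde W_0)$ and a space having the lifted meridians of $L'$ as a basis. The lift $\mu_g$ of $\mu$ maps to $\eta_g$. So the kernel of $H_1(\partial\tZ)\to H_1(\tZ)$ is $\{\sum a_g\mu_g:a\in C\}$, and duality gives the code.
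\end{proof}

The subspace $C$ is invariant under translation by $\Gamma$. Its dimension is $\kappa=N-\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
  Suppose that $K$ and $P(L)$ are $\zp$--slice. Choose $\Gamma$ with $\rho>0$, so that every $\eta_g$ is nonzero. Cap off the boundary component of $\tZ$ indexed by $1\in\Gamma$ with $-X(L)$. Cap off all the others with copies of $-D$, from (B2). Consider a class in the space $S$ of Lemma~\ref{lem:glue}. It vanishes on the surfaces coming from $L'$, by Proposition~\ref{prop:cover}. It has $a_g=0$ for $g\ne1$, by (B2). Then $a_1\eta_1=0$, so $a_1=0$. Thus $S=0$, and $L$ is $\zp$--slice.
\end{proof}

From now on $L=K$ is a knot, so that $C$ is the code of $\tZ$. If the weight is at least two, then $\eta$ is null-homologous in $W_0$. By the transfer, $C$ then contains the constant vector~$\one$. The next lemma removes the rest of the code.

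\begin{lemma}\label{lem:constant}
  Suppose $P$ has weight at least two and $p\nmid c(P)$, and let $m\ge1$. There are a quotient $\Gamma$ with $N\ge(m+4)\kappa$, a subset $I\subset\Gamma$ of size $m$, and a permutation $\sigma$ of $\Gamma-I$, such that
  \[
  \{(a,a')\in C\times C: a_g=a'_{\sigma(g)}\text{ for all }g\notin I\}=\fp\cdot(\one,\one).
  \]
\end{lemma}

\begin{proof}
  Proposition~\ref{prop:rank}~(2) gives $\Gamma$ with $N\ge(m+4)\kappa$. Since $\kappa\ge1$, we have $N\ge2\kappa+m$. Regard the elements of $\Gamma$ as coordinate functionals on~$C$. They span the dual space of $C$, and we claim that they contain two disjoint bases. By Edmonds' base packing theorem \cite{Edmonds}, this holds provided
  \[
  N-|A|\ge2(\kappa-\rank A)\qquad\text{for all }A\subset\Gamma.
  \]
  If $B\subset\Gamma$ is one basis, so is each translate $gB$. The average of $|gB\cap A|$ over $g$ is $\kappa|A|/N$. Hence $\rank A\ge\kappa|A|/N$, and the inequality follows from $2\kappa\le N$.

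  Let $B_1,B_2$ be disjoint bases, and choose $I$ disjoint from both. Let $\sigma$ fix $B_1$ pointwise and permute $\Gamma-(I\cup B_1)$ in a single cycle. Suppose $(a,a')$ satisfies the equations. Then $a$ and $a'$ agree on $B_1$, so $a=a'$. Consequently $a$ is constant on the cycle, which contains $B_2$. So $a$ agrees on $B_2$ with a multiple of $\one\in C$, and therefore equals that multiple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
  If the weight is one, then $\eta\ne0$ in $H_1(W_0)$ because $p\nmid c(P)$. Taking $\Gamma$ trivial gives $C=0$, so $H_2(Z)=0$. By Corollary~\ref{cor:bound}, $K$ is $\zp$--slice.

  Otherwise apply Lemma~\ref{lem:constant} with $m=n+1$. For each $g\notin I$, glue the boundary component $g$ of $\tZ$ to the component $\sigma(g)$ of $-\tZ$, by the identity of $M_K$. There remain $n+1$ copies of $M_K$ and $n+1$ copies of $-M_K$. Attach the block $Y$ of (B3) along $n$ of each kind, and cap off the last two with $-X(K)$ and $X(K)$.

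  By Lemma~\ref{lem:constant}, a class in $S$ takes the same value $a_0$ on every copy of $\Sigma_K$. The code of $Y$ requires $2na_0=0$, so $a_0=0$. By Lemma~\ref{lem:glue}, $K$ is $\zp$--slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose $L^*$ is rationally slice. Let $K_i$ be the components of $L$ and $P_i$ the patterns, and choose $n_i\ge1$ with $n_i(K_i\#{-K_i^r})$ rationally slice. Take a prime $p$ dividing none of the integers $2n_i\,c(P_i)$, at which these knots, the links $P_i(U)$, and $L^*$ are all $\zp$--slice. Theorem~\ref{thm:knot}, applied to the sublink $P_i(K_i)$ of $L^*$, shows that each $K_i$ is $\zp$--slice. Now Theorem~\ref{thm:link} removes the patterns from $L^*$ one at a time.
\end{proof}

\section{Algebraic invariants and essential satellites}\label{sec:alg}

We use the following known facts; see \cite[Sections 1 and 2]{CLR}. A knot is algebraically slice if and only if its Blanchfield form over $\Q[t^{\pm1}]$ has a metabolizer, that is, a submodule equal to its own annihilator. The form of $K_{h,1}$ is obtained from that of $K$ by substituting $t^h$ for~$t$. If $h$ is odd and $K_{h,1}$ is algebraically slice, then so is~$K$. As in \cite{CLR}, we will separate Blanchfield forms by the roots of their orders.

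\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  Take the cover $\tZ$ of Proposition~\ref{prop:cover} with $\rho>N/2$. The classes $\mu_g\in H_1(\tZ)$ are nonzero, and no two are proportional. For otherwise, by the transitive action of $\Gamma$, each would be proportional to another, and $\rho$ would be at most $N/2$.

  Since $H_2(\widetilde W_0)=0$, the group $H_1(\widetilde W_0;\Z)$ has no $p$--torsion. The proof of Proposition~\ref{prop:cover} also gives $H_1(\tZ;\zp)\cong H_1(\widetilde W_0;\zp)$. So the lattice $H=H_1(\tZ;\Z)/\text{torsion}$ satisfies $H\otimes\fp=H_1(\tZ)$, and has rank $b=b_1(\tZ)$. Write $\mu_1=he$ with $e\in H$ primitive and $h>0$. Then $p\nmid h$, and no other $\mu_g$ is a multiple of~$e$. Choose a homomorphism $\phi$ from $H$ to the free abelian group on $t,u$ such that $\phi(e)=t$ and the exponent of $u$ in $\phi(\mu_g)$ is nonzero for all $g\ne1$. It defines homology with coefficients in the principal ideal domain $\Lambda=\Q(u)[t^{\pm1}]$ and in its quotient field~$\K$. The involution inverts both $t$ and $u$.

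  We first show that $H_2(\tZ;\K)=0$. Over $\fp$ we have $b_2(\tZ)=N-\rho$ and
  \[
  b_3(\tZ)=\dim H_1(\tZ,\partial\tZ)=(b-\rho)+(N-1).
  \]
  Hence $\chi(\tZ)=2-2b$. Each $\phi(\mu_g)$ is nontrivial, so $H_*(\partial\tZ;\K)=0$ and $H_0(\tZ;\K)=0$. By duality $H_1(\tZ;\K)$ and $H_3(\tZ;\K)$ have the same dimension. This dimension is at most $b-1$. Indeed, compared with rational coefficients, the rank of the first boundary map goes up by one, and that of the second does not go down. Therefore $\dim H_2(\tZ;\K)\le\chi(\tZ)+2(b-1)=0$.

  It follows that $H_2(\tZ,\partial\tZ;\Lambda)$ is torsion. By duality it is paired nonsingularly with the torsion submodule of $H_1(\tZ;\Lambda)$, compatibly with the Blanchfield form of the boundary. The exact sequence of the pair then shows, in the usual way, that
  \[
  V=\ker\{H_1(\partial\tZ;\Lambda)\to H_1(\tZ;\Lambda)\}
  \]
  is a metabolizer for that form.

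  The module $H_1(\partial\tZ;\Lambda)$ is an orthogonal sum of modules $A_g$, where $A_g$ has order $\Delta_K(\phi(\mu_g))$. The roots of $\Delta_K(t^h)$ are algebraic over~$\Q$. At such a root, $\phi(\mu_g)$ takes a transcendental value for $g\ne1$. So the order of $A_1$ is coprime to the others, and $V_1=V\cap A_1$ is a metabolizer for~$A_1$.

  We have $A_1=A\otimes_\Q\Q(u)$, where $A$ is the rational Alexander module of $K_{h,1}$ with its Blanchfield form. Let $\mathcal O$ be the localization of $\Q[u]$ at $(u-1)$. Then $V_1\cap(A\otimes\mathcal O)$ is a $t$--invariant isotropic direct summand of $A\otimes\mathcal O$ of half the rank. Setting $u=1$ gives an isotropic submodule of $A$ of half the dimension, which is a metabolizer. Thus $K_{h,1}$ is algebraically slice. When $p=2$, the integer $h$ is odd, and so $K$ is algebraically slice.
\end{proof}

\section{Genus one axes and Bing doubles}\label{sec:genus}

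Let $T$ be a torus with one boundary component, and $E_K$ the exterior of~$K$. Zero surgery on two components of the Borromean rings turns the exterior of the third into $T\times S^1$. Hence
\begin{equation}\label{eq:bing}
  M_{BD(K)}=(T\times S^1)\cup E_K,
\end{equation}
where $\partial T$ is glued to the meridian of $K$ and $S^1$ to its longitude. The signs in this gluing do not matter, since both factors of $T\times S^1$ admit reflections.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
  Push the given surface into $W_0$. We obtain a properly embedded copy of $T$ with boundary $\eta$, and with a normal framing which extends the zero framing of~$\eta$. Note that $P$ has weight at least two.

  Suppose first that $BD(K)$ is $\zp$--slice, with slice disk exterior $W_B$. Remove $T\times D^2$ from $W_0$ and glue in $W_B$ along $T\times S^1$. By \eqref{eq:bing}, the new manifold $W^*$ has boundary $M_{P(K)}$. Both $T\times D^2$ and $W_B$ have $H_2=0$, and in both cases the kernel of the map from $H_1(T\times S^1)$ is spanned by the circle factor. Comparing Mayer--Vietoris sequences, $H_2(W_0)=0$ implies $H_2(W^*)=0$. By Corollary~\ref{cor:bound}, $P(K)$ is $\zp$--slice.

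  Conversely, suppose $P(K)$ is $\zp$--slice. Apply Lemma~\ref{lem:constant} with $m=1$, so that $4\kappa\le N-1$. Glue $\tZ$ to $-\tZ$ according to $\sigma$, and cap off the two remaining boundary components with traces. We obtain a closed manifold $X$, cut into four blocks by a 3--manifold $M$ which consists of $N+1$ copies of $M_K$. The space $S$ is spanned by the constant vector, so $b_2(X)=2$.

  Extend $T$ through $M_K\times[0,1]$ by a product annulus, to a framed surface in $Z$ bounded by the core of the surgery solid torus. Let $\widetilde T$ be its preimage in $\tZ$. The two copies of $\widetilde T$ and the cocores of the two traces form a closed orientable surface $\widehat T\subset X$ with trivial normal bundle. It meets each component of $M$ in a single meridian. The class dual to any component of $\widehat T$ restricts to a nonzero element of $S$, so that component meets every component of $M$. Hence $\widehat T$ is connected. Its Euler characteristic is $2-2N$, so it has genus~$N$.

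  We claim that the kernel $\mathcal N$ of $H_1(\widehat T)\to H_1(X)$ has dimension at most $N-1$. In the first homology of the disjoint union of the blocks, the meridians span a space of dimension $2\rho$. The map \eqref{eq:diff} has one-dimensional kernel, so it has rank~$N$. Thus the meridians span a subspace of $H_1(X)$ of dimension at least $2\rho-N=N-2\kappa$. These classes come from $\widehat T$, and they map to zero in the homology of the dual graph of $(X,M)$.

  Next, the boundaries of the components of $\widetilde T$ give independent vectors in $C$, so there are at most $\kappa$ components. The dual graph of $(\widehat T,\widehat T\cap M)$ therefore has $N+1$ edges and at most $2\kappa+2$ vertices, and its first Betti number is at least $N-2\kappa$. Its first homology injects into that of the dual graph of $(X,M)$, since the two graphs have the same edges. Altogether, the image of $H_1(\widehat T)$ in $H_1(X)$ has dimension at least $2N-4\kappa$. So $\dim\mathcal N\le4\kappa\le N-1$, as claimed.

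  We now lower the genus. Choose a class $\alpha\in H_1(\widehat T)$ outside $\mathcal N$, and also outside $\mathcal N^\perp$ if $\mathcal N\ne0$. Here $\perp$ refers to the intersection form of $\widehat T$. Such a class exists because a vector space is not the union of two proper subspaces. Represent $\alpha$ by a simple closed curve missing the traces. Perform surgery on the pair $(X,\widehat T)$ along this curve, using its normal direction in $\widehat T$ and the framing of $\widehat T$. This preserves $b_2(X)$ and the triviality of the normal bundle, and lowers the genus by one. The new homology groups are $\alpha^\perp/\langle\alpha\rangle$ and $H_1(X)/\langle\alpha\rangle$, so the new kernel is isomorphic to $\mathcal N\cap\alpha^\perp$. Its dimension drops by one unless it was already zero. After $N-1$ steps we have a torus $T'$ in a closed manifold $X'$ with $b_2(X')=2$, and $H_1(T')$ injects into $H_1(X')$.

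  Let $B$ be the union of one of the traces with a tubular neighborhood of $T'$, and let $W'$ be the closure of $X'-B$. The torus meets the trace in a cocore and has trivial normal bundle. So $B\simeq S^2\vee T'$, and $\partial W'=\pm M_{BD(K)}$ by \eqref{eq:bing}. Duality gives an exact sequence
  \[
  H^1(X')\to H^1(B)\to H_2(W')\to H^2(X')\to H^2(B).
  \]
  The first map is onto. The intersection form of $B$ is nonsingular of rank two and $b_2(X')=2$, so the last map is an isomorphism. Hence $H_2(W')=0$, and $BD(K)$ is $\zp$--slice by Corollary~\ref{cor:bound}.
\end{proof}

\end{document}
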